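\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\nsH}{\check{\mathscr{H}}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\nsP}{\check{\mathscr{P}}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\nsM}{\check{M}}
\newcommand{\eps}{\check{\epsilon}_+}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\tsr}{\otimes}
\newcommand{\SYT}{\mathrm{SYT}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

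\begin{document}

\title[The nonstandard Temperley-Lieb algebra]{A short proof of the classification of irreducibles of the nonstandard Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonstandard Temperley-Lieb algebra $\nsH_{r,2}$ is a quotient of an algebra that Mulmuley and Sohoni attached to the Kronecker problem. Blasiak determined its irreducible representations by computing with canonical bases. We give a short proof of his theorem from Young's orthogonal form. The modules in question are representations of a group generated by involutions. The traces of two group elements tell them apart, and one lemma about tensor products shows that they are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sH_r$ be the Hecke algebra of the symmetric group $\mathcal{S}_r$ over $\mathbf{A}=\ZZ[u,u^{-1}]$, let $\sH_{r,2}$ be its Temperley-Lieb quotient, and put $K=\QQ(u)$. The \emph{nonstandard Temperley-Lieb algebra} $\nsH_{r,2}\subseteq\sH_{r,2}\tsr\sH_{r,2}$ is generated by
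\[
\sP_i=C'_i\tsr C'_i+C_i\tsr C_i,\qquad 1\le i<r,
\]
where $C'_i=T_i+u^{-1}$ and $C_i=T_i-u$. The same formula in $\sH_r\tsr\sH_r$ defines the nonstandard Hecke algebra, which Mulmuley and Sohoni proposed as a tool for understanding Kronecker coefficients (see \cite{BMS}).

Blasiak \cite{B} classified the $K\nsH_{r,2}$-irreducibles. Writing $M_\lambda$ for the $K\sH_{r,2}$-irreducible of shape $\lambda$, he showed that $M_\lambda\tsr M_\mu$ stays irreducible when $\lambda\ne\mu$, and that $M_\lambda\tsr M_\lambda$ splits only into its traceless symmetric, alternating, and trivial parts. His proof is an induction on $r$ in which the summands of a restriction are glued together by $\sP_{r-1}$. The gluing takes four propositions. It relies on upper and lower canonical bases, their projections onto isotypic components, dual equivalence graphs, and the nonnegativity of Kazhdan-Lusztig edge weights. A comparison of eight types of restrictions then shows that the modules are distinct.

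Here we prove the same result (Theorem \ref{t main}) with none of this machinery. Up to a scale factor and an additive constant, $\sP_i$ is $\sigma_i\tsr\sigma_i$ for an involution $\sigma_i$, so the theorem concerns ordinary tensor products of representations of a group. Two observations then suffice. First, the traces of $\sigma_1$ and $\sigma_1\sigma_2$, together with the dimension, distinguish the modules, and this requires no induction. Second, if $V$ is irreducible and $v\ne0$, then $v\tsr W$ generates $V\tsr W$. This does all the gluing, so we never compute the projection of a vector onto a symmetric, alternating, or trivial summand. The only facts we quote are the orthogonal form of Hoefsmit and Wenzl \cite{H,W}, the hook length formula, and the basics of semisimple algebras.

Several ingredients come from earlier work. The restriction rules and the plan of gluing along a multiplicity-free restriction are from \cite{B}, where it is also suggested, at the end of \S5, that an orthogonal basis might give an easier proof. The involutions $\sigma_i$ are those used by Mitsuhashi \cite{Mi} to deform the alternating group. Their relation to $\sP_i$ is a reformulation of the Hopf structure on the rank one Hecke algebra in \cite[\S2]{Bbraid}. The case $r=3$, which underlies our trace computation, is studied in \cite{BMS,Bbraid}. Related questions for the group generated by the $T_i$ are treated by Marin \cite{Ma} with Lie-theoretic methods, which we do not use.

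Sections \ref{s partitions}--\ref{s nonstandard} fix notation, recall the orthogonal form, and define the modules. The theorem is stated and proved in \S\ref{s irreducibles}. In \S\ref{s consequences} we recover Blasiak's corollaries on seminormal bases and on the dimension of $K\nsH_{r,2}$.

\section{Partitions and tableaux}\label{s partitions}

Write $\Par_{r,2}$ for the set of partitions $\lambda=(\lambda_1,\lambda_2)$ of $r$, where $\lambda_2=0$ is allowed. Let $f_\lambda=|\SYT(\lambda)|$ be the number of standard Young tableaux of shape $\lambda$. Let $\Par'_{r,2}\subseteq\Par_{r,2}$ consist of the shapes with $f_\lambda\ge2$, that is, those that are neither a row nor a column.

Let $r\geq 2$. A \emph{branch} of $\lambda$ is a partition obtained from it by deleting one square. The shapes $(r)$ and $(r/2,r/2)$ have one branch each, and these two branches differ if $r\ge3$. Every other shape in $\Par_{r,2}$ has two branches. If $\lambda\ne\mu$, then the only possible common branch of $\lambda$ and $\mu$ is $\lambda\cap\mu$.

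Let $b_\lambda$ count the tableaux in $\SYT(\lambda)$ with $2$ in the second row. Thus $b_{(r)}=0$, and otherwise $b_\lambda=f_{(\lambda_1-1,\lambda_2-1)}>0$. The hook length formula $f_\lambda=r!\,(\lambda_1-\lambda_2+1)/((\lambda_1+1)!\,\lambda_2!)$ gives
\begin{equation}\label{e rho}
\rho_\lambda:=\frac{b_\lambda}{f_\lambda}=\frac{\lambda_2(r+1-\lambda_2)}{r(r-1)}.
\end{equation}
This increases strictly with $\lambda_2$ for $0\le\lambda_2\le r/2$, so \emph{$\rho_\lambda$ determines $\lambda\in\Par_{r,2}$}.

\section{The orthogonal form for the Hecke algebra $\sH_r$}\label{s orthogonal}

The algebra $\sH_r$ has generators $T_1,\dots,T_{r-1}$, subject to the braid relations and $(T_i-u)(T_i+u^{-1})=0$. Put $[d]=(u^d-u^{-d})/(u-u^{-1})$ for $d\in\ZZ$. We use left modules; reversing words in the $T_i$ converts them to the right modules of \cite{B}. The algebra $K\sH_r=K\tsr_{\mathbf{A}}\sH_r$ is split semisimple, with one irreducible $M_\lambda$ for each partition $\lambda$ of $r$. Its Temperley-Lieb quotient is
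\begin{equation}\label{e TL}
K\sH_{r,2}=\prod_{\lambda\in\Par_{r,2}}\End_K(M_\lambda).
\end{equation}

Embed $K$ in $\RR$ by sending $u$ to a transcendental number greater than $1$, and set $V_\lambda=\CC\tsr_K M_\lambda$. The \emph{content} of a square is its column index minus its row index.

\begin{theorem}[Orthogonal form \cite{H}, {\cite[\S2]{W}}]\label{t orthogonal}
The irreducible module $V_\lambda$ has a basis $\{v_Q:Q\in\SYT(\lambda)\}$ in which
\[
T_i\,v_Q=\frac{u^d}{[d]}\,v_Q+\sqrt{1-\frac1{[d]^2}}\;v_{s_iQ}.
\]
Here $d\ne0$ is the content of $i+1$ in $Q$ minus the content of $i$, and $s_iQ$ is $Q$ with $i$ and $i+1$ exchanged. The last term is absent if $s_iQ$ is not standard.
\end{theorem}

Define
\[
\sigma_i=\frac{C'_i+C_i}{[2]}=\frac{2T_i-u+u^{-1}}{[2]}\in K\sH_r.
\]
The quadratic relation says that $\sigma_i^2=1$. Let $G_r$ be the group generated by $\sigma_1,\dots,\sigma_{r-1}$. It spans $K\sH_r$, so each $V_\lambda$ is an irreducible $G_r$-module. In the basis $\{v_Q\}$, the involution $\sigma_i$ is real and symmetric, hence orthogonal, and its diagonal entries are
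\begin{equation}\label{e gamma}
\gamma_d=\frac{u^d+u^{-d}}{[2][d]}\ne0.
\end{equation}
In particular the $V_\lambda$ and their tensor products are unitary representations of $G_r$, and so are completely reducible under every subgroup.

Sorting the $v_Q$ by the position of $r$ decomposes $V_\lambda$ as an orthogonal direct sum of the $G_{r-1}$-irreducibles $V_\nu$, one for each branch $\nu$ of $\lambda$. We call these subspaces the \emph{branches} of $V_\lambda$, and write $p_A$ for the projection onto a branch $A$.

\begin{lemma}\label{l blocks}
Let $\lambda\in\Par_{r,2}$, and let $A,C$ be branches of $V_\lambda$. Then $p_A\sigma_{r-1}A=A$ and $p_C\sigma_{r-1}A\ne0$.
\end{lemma}

\begin{proof}
Exchanging $r-1$ and $r$ moves $r$ to another square. So $p_A\sigma_{r-1}$ acts diagonally on $A$, with the nonzero entries \eqref{e gamma}. If $C\ne A$, then $V_\lambda=A\oplus C$, and $p_C\sigma_{r-1}A=0$ would make $A$ a proper $G_r$-submodule.
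\end{proof}

\section{The nonstandard Temperley-Lieb algebra $\nsH_{r,2}$}\label{s nonstandard}

Since $C'_i=\frac{[2]}2(\sigma_i+1)$ and $C_i=\frac{[2]}2(\sigma_i-1)$, we have
\begin{equation}\label{e grouplike}
\sP_i=\tfrac{[2]^2}{2}\,(1+\sigma_i\tsr\sigma_i).
\end{equation}
Hence $K\nsH_{r,2}$ is the span of the elements $g\tsr g$, $g\in G_r$, in $K\sH_{r,2}\tsr K\sH_{r,2}$. Submodules and homomorphisms for $K\nsH_{r,2}$ are therefore the same as those for the diagonal action of $G_r$. The module $K\eps$, on which each $\sP_i$ acts by $[2]^2$, is the trivial representation of $G_r$.

The $G_r$-invariant bilinear forms on $M_\lambda$ are the solutions of a linear system over $K$. Over $\CC$, by Schur's lemma, the solutions are the multiples of the form for which the $v_Q$ are orthonormal. So $M_\lambda$ has a nondegenerate symmetric invariant form, unique up to a scalar. Let $S'M_\lambda$ be the kernel of the resulting map $S^2M_\lambda\to K$. The tensor dual to the form is invariant and maps to $f_\lambda\ne0$, whence
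\begin{equation}\label{e square}
M_\lambda\tsr M_\lambda\cong S'M_\lambda\oplus\Lambda^2M_\lambda\oplus K\eps.
\end{equation}
The first two summands are nonzero if $f_\lambda\ge2$ and zero otherwise. We write $S'V_\lambda$ and $\triv$ for the complexifications of $S'M_\lambda$ and $K\eps$.

\section{Irreducibles of $\nsH_{r,2}$}\label{s irreducibles}

Let $\nsP_{r,2}$ be the set of labels $\alpha$ appearing in the following statement.

\begin{theorem}[{Blasiak \cite[Theorem 5.1]{B}}]\label{t main}
The algebra $K\nsH_{r,2}$ is split semisimple. Each of its irreducibles occurs exactly once among the following modules $\nsM_\alpha$:
\begin{enumerate}
\item $\nsM_{\{\lambda,\mu\}}=M_\lambda\tsr M_\mu$, for unordered pairs of distinct $\lambda,\mu\in\Par_{r,2}$;
\item $\nsM_{+\lambda}=S'M_\lambda$, for $\lambda\in\Par'_{r,2}$;
\item $\nsM_{-\lambda}=\Lambda^2M_\lambda$, for $\lambda\in\Par'_{r,2}$;
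\item $\nsM_{\eps}=K\eps$.
\end{enumerate}
All of these are irreducible. Thus $M_\lambda\tsr M_\mu$ is irreducible for $\lambda\ne\mu$, and \eqref{e square}, with zero summands omitted, decomposes $M_\lambda\tsr M_\lambda$ into irreducibles.
\end{theorem}

Put $X_\alpha=\CC\tsr_K\nsM_\alpha$. We show first that these $G_r$-modules are distinct, and then that they are irreducible.

\subsection{Distinguishing the modules by traces}

\begin{proposition}\label{p distinct}
The $G_r$-modules $X_\alpha$, $\alpha\in\nsP_{r,2}$, are pairwise nonisomorphic.
\end{proposition}

\begin{proof}
For $r=1$ there is one module, and for $r=2$ there are two, on which $\sigma_1$ acts by $1$ and $-1$. Let $r\ge3$ and $g=\sigma_1\sigma_2$. On the plane $V_{(2,1)}$, the matrices of $\sigma_1$ and $\sigma_2$ are reflections with diagonals $(1,-1)$ and $(-\gamma_2,\gamma_2)$. So $g$ acts there with determinant $1$ and trace
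\[
y=-2\gamma_2=4/[2]^2-2,
\]
and $g^2$ has trace $y^2-2$. Note that $y$ is transcendental.

As a $G_3$-module, $V_\lambda$ is the sum of $b=b_\lambda$ copies of $V_{(2,1)}$ and $a=f_\lambda-2b$ copies of the trivial module. Its character $\chi$ therefore satisfies
\[
\chi(\sigma_1)=a,\qquad\chi(\sigma_1^2)=a+2b,\qquad\chi(g)=a+by,\qquad\chi(g^2)=a-2b+by^2.
\]
Let $a',b'$ be the corresponding numbers for $\mu$. The characters of $S^2V_\lambda$ and $\Lambda^2V_\lambda$ are $h\mapsto\frac12(\chi(h)^2\pm\chi(h^2))$. So the trace of $g$ on $X_\alpha$ is $F(y)$, for the polynomial $F\in\QQ[t]$ in the table below.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
X_\alpha&F(t)&\tr\sigma_1&D:=\tr\sigma_1-F(0)\\ \hline
V_\lambda\tsr V_\mu&(a+bt)(a'+b't)&aa'&0\\
S'V_\lambda&\frac12\big((a+bt)^2+a-2b+bt^2\big)-1&\frac12(a^2+a+2b)-1&2b\\
\Lambda^2V_\lambda&\frac12\big((a+bt)^2-a+2b-bt^2\big)&\frac12(a^2-a-2b)&-2b
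\end{array}
\]
The trivial module is included in the first row as the case $\lambda=\mu=(r)$.

Because $y$ is transcendental, $F$ and $D$ depend only on the isomorphism class of $X_\alpha$. Since $b>0$ in the last two rows, the sign of $D$ identifies the row. In those two rows, $D$ gives $b_\lambda$, and the dimension, which is $\binom{f_\lambda+1}2-1$ or $\binom{f_\lambda}2$, gives $f_\lambda$. Thus we know $\rho_\lambda$. In the first row,
\[
F(t+2)/F(2)=(1+\rho_\lambda t)(1+\rho_\mu t)
\]
gives the unordered pair $\rho_\lambda,\rho_\mu$. In every case we recover $\alpha$ by \eqref{e rho}.
\end{proof}

\subsection{Restricting and gluing}

\begin{proposition}[cf.\ {\cite[\S5.1]{B}}]\label{p restriction}
For $r\ge2$, the restriction of $X_\alpha$ to $G_{r-1}$ is a direct sum of modules $X_\beta$, $\beta\in\nsP_{r-1,2}$, in which no label $\beta$ is repeated.
\end{proposition}

\begin{proof}
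We ignore zero summands throughout. For $\lambda\ne\mu$,
\begin{equation}\label{e res mixed}
V_\lambda\tsr V_\mu=\bigoplus_{A,B}A\tsr B,
\end{equation}
where $A$ and $B$ run over the branches of $V_\lambda$ and $V_\mu$. The shapes $\lambda,\mu$ share at most one branch. So no unordered pair of shapes occurs twice, and at most one term has $A\cong B$. That term is $S'A\oplus\Lambda^2A\oplus\triv$.

If $V_\lambda$ has a single branch $A$, then $S'V_\lambda$ and $\Lambda^2V_\lambda$ restrict to $S'A$ and $\Lambda^2A$. If it has two branches $A\not\cong B$, then expanding the squares of $A\oplus B$ gives
\begin{equation}\label{e res square}
\begin{aligned}
S'V_\lambda&\cong(A\tsr B)\oplus S'A\oplus S'B\oplus\triv,\\
\Lambda^2V_\lambda&\cong(A\tsr B)\oplus\Lambda^2A\oplus\Lambda^2B.
\end{aligned}
\end{equation}
Finally, $\triv$ restricts to $\triv$.
\end{proof}

\begin{lemma}\label{l generate}
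Let $V$ and $W$ be representations of a group, with $V$ irreducible, and let $0\ne v\in V$. Then $v\tsr W$ generates $V\tsr W$.
\end{lemma}

\begin{proof}
We have $g(v\tsr W)=gv\tsr W$, and the vectors $gv$ span $V$.
\end{proof}

\begin{lemma}[The gluing lemma]\label{l glue}
Let $\lambda,\mu\in\Par_{r,2}$, possibly equal, and let $A\subseteq V_\lambda$ and $B\subseteq V_\mu$ be branches. Let $Y\subseteq V_\lambda\tsr V_\mu$ be the $G_r$-submodule generated by $A\tsr B$. Then
\[
(p_C\tsr p_B)Y=C\tsr B\qquad\text{and}\qquad(p_A\tsr p_E)Y=A\tsr E
\]
for all branches $C$ of $V_\lambda$ and $E$ of $V_\mu$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{r-1}$. By Lemma \ref{l blocks}, the $G_{r-1}$-module $(p_C\tsr p_B)Y$ contains
\[
p_C\sigma A\tsr p_B\sigma B=p_C\sigma A\tsr B,
\]
and $p_C\sigma A\ne0$. By Lemma \ref{l generate} it is all of $C\tsr B$. The second equality is symmetric.
\end{proof}

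\subsection{Completing the proof}

\begin{proposition}\label{p irreducible}
Each $X_\alpha$, $\alpha\in\nsP_{r,2}$, is an irreducible $G_r$-module.
\end{proposition}

\begin{proof}
We use induction on $r$. For $r\le2$ every $X_\alpha$ is one-dimensional, so let $r\ge3$ and $X=X_\alpha$. By the inductive hypothesis and Propositions \ref{p distinct} and \ref{p restriction}, $X$ is a direct sum of pairwise nonisomorphic $G_{r-1}$-irreducibles. Every $G_{r-1}$-submodule is therefore a sum of some of these summands, and in particular
\begin{equation}\label{e multfree}
\parbox{0.8\textwidth}{a $G_{r-1}$-submodule $U\subseteq X$ contains every summand of $X$ that occurs in a quotient of $U$.}
\end{equation}
It is enough to find one irreducible summand $Z$ that generates $X$ under $G_r$. Indeed, if $U$ is any $G_r$-submodule of $X$, then $Z$ lies in $U$ or in its Hermitian complement, so one of the two is $X$.

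\smallskip
\noindent\emph{The case $X=V_\lambda\tsr V_\mu$, $\lambda\ne\mu$.} Since $r\ge3$, we can choose branches $A\subseteq V_\lambda$ and $B\subseteq V_\mu$ of different shapes (see \S\ref{s partitions}). Let $Z=A\tsr B$, and let $Y$ be the $G_r$-submodule it generates. By the gluing lemma and \eqref{e multfree}, $Y$ contains $C\tsr B$ for every branch $C$ of $V_\lambda$. Thus $Y\supseteq V_\lambda\tsr B$. Lemma \ref{l generate}, applied to $G_r$ with the factors interchanged, gives $Y=X$.

\smallskip
\noindent\emph{The case $X=S'V_\lambda$ or $\Lambda^2V_\lambda$.} If $V_\lambda$ has one branch, then $X$ is already irreducible under $G_{r-1}$. Otherwise let $V_\lambda=A\oplus B$, and let $Y\subseteq V_\lambda\tsr V_\lambda$ be the $G_r$-submodule generated by $A\tsr B$. Let $\pi$ be the symmetrizer or the antisymmetrizer, respectively, and put $Z=\pi(A\tsr B)\cong A\tsr B$. We have $Z\subseteq X$, as $A$ and $B$ are orthogonal, and $Z$ generates $\pi Y$. Since $\pi$ commutes with $p_A\tsr p_A$ and $p_B\tsr p_B$, the gluing lemma gives
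\[
(p_A\tsr p_A)\,\pi Y=\pi(A\tsr A),\qquad(p_B\tsr p_B)\,\pi Y=\pi(B\tsr B).
\]
These quotients of $\pi Y$ are $S'A\oplus\triv$ and $S'B\oplus\triv$ in the symmetric case, and $\Lambda^2A$ and $\Lambda^2B$ in the alternating case. Together with $Z$, they account for every summand in \eqref{e res square}. Hence $\pi Y=X$ by \eqref{e multfree}.

\smallskip
The remaining module $\triv$ is one-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t main}]
By \eqref{e grouplike} and Propositions \ref{p distinct} and \ref{p irreducible}, the $K\nsH_{r,2}$-modules $\nsM_\alpha$ are pairwise nonisomorphic and remain irreducible over $\CC$. They are therefore absolutely irreducible. By \eqref{e TL}, the algebra acts faithfully on $\bigoplus_{\lambda,\mu}M_\lambda\tsr M_\mu$, and by \eqref{e square} this module is a direct sum of copies of the $\nsM_\alpha$. A finite-dimensional algebra with a faithful semisimple module is semisimple, and all of its irreducibles occur in that module. So the list is complete and $K\nsH_{r,2}$ is split semisimple.
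\end{proof}

\section{Seminormal bases and an enumerative consequence}\label{s consequences}

The two corollaries below are due to Blasiak \cite[\S\S6--7]{B}. Recall from \cite{R} that a basis of a module is \emph{seminormal} for a chain of semisimple algebras if it is compatible with decompositions into irreducibles at every step of the chain.

\begin{corollary}
Every $K\nsH_{r,2}$-irreducible is multiplicity-free as a $K\nsH_{r-1,2}$-module. It has a seminormal basis for the chain $K\nsH_{1,2}\subseteq\dots\subseteq K\nsH_{r,2}$, which is unique up to rescaling its elements.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{t main} and Proposition \ref{p restriction}. Restricting one step at a time then splits the module canonically into lines.
\end{proof}

\begin{corollary}
With $c_r=\frac1{r+1}\binom{2r}r$,
\[
\dim_K K\nsH_{r,2}=\binom{c_r}2-\binom r{\lfloor r/2\rfloor}+\lfloor r/2\rfloor+2.
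\]
\end{corollary}

\begin{proof}
We add the squares of the dimensions of the irreducibles, using the standard identities $\sum f_\lambda^2=c_r$ and $\sum f_\lambda=\binom r{\lfloor r/2\rfloor}$, where $\lambda$ runs over the $\lfloor r/2\rfloor+1$ shapes in $\Par_{r,2}$. The labels $\{\lambda,\mu\}$ contribute $\frac12\big(c_r^2-\sum f_\lambda^4\big)$. The two labels $\pm\lambda$ contribute
\[
\Big(\tbinom{f_\lambda+1}2-1\Big)^2+\tbinom{f_\lambda}2^2=\tfrac12(f_\lambda^4-f_\lambda^2)-f_\lambda+1.
\]
This vanishes when $f_\lambda=1$, so it may be summed over all of $\Par_{r,2}$. The trivial module contributes $1$, and the total is as stated.
\end{proof}

\end{document}
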